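\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\text{eq}}

\title{Entropy of a cooling Bose gas with variable transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The nonlinear boson diffusion equation with boundary conditions at the singularity is linearized exactly for energy- and time-dependent transport coefficients and a time-dependent chemical potential. The solutions yield the exact large-time entropy of an evaporatively cooled gas. A critical cutoff energy separates the approach to equilibrium from below and from above. If diffusion is exponentially suppressed in the ultraviolet, the entropy instead follows a power law that is independent of the initial temperature and of the cutoff.}

\begin{document}
\maketitle

\section{Introduction}
The return of a quantum gas to equilibrium after the removal of its fastest atoms can be followed in detail in the laboratory \cite{gli21}. It is usually modeled by integrating a Boltzmann collision term numerically \cite{lrw96}. Wolschin's nonlinear boson diffusion equation (NBDE) \cite{gw18,gw18a} replaces this term by drift and diffusion in energy space. It retains Bose stimulation, and it has closed-form solutions when the transport coefficients are constant.

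Boundary conditions at the singularity $\epsilon=\mu$ were introduced in Refs.\,\cite{gw20,rgw20}, and the entropy of the resulting solutions was evaluated numerically for sample parameters \cite{gw20,sw21}. The model has since been applied to sodium, potassium and dysprosium \cite{sw21,kw22,dy25}. Ref.\,\cite{gw20} left open whether analytic solutions survive when the transport coefficients or the chemical potential vary. Later work treated energy-dependent coefficients numerically \cite{lw24}. A time-dependent $\mu$ has been inserted into the formula for constant $\mu$ \cite{rgw20,sw21}, which does not produce a solution of the equation.

The closest exact result is that of Ca\~nizo, Carrillo, Lauren\c{c}ot and Rosado \cite{cclr16}. They linearized the isotropic two-dimensional Fokker-Planck equation for bosons with a Hopf-Cole transformation \cite{ho50,co51} and proved exponential convergence to equilibrium. Their equation is the NBDE with a diffusion coefficient $D\propto\epsilon$ and a finite particle number.

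Here I show that the same type of transformation works for general $D(\epsilon,t)$ and $\mu(t)$, including the singular boundary condition. This makes it possible to prove statements about the entropy for whole classes of transport coefficients. The monotonic rise found for equal initial and final temperatures \cite{gw20} is established in general. For a hotter initial gas it is shown to fail beyond a critical cutoff, and the large-time behaviour is obtained together with its amplitude.

The next section contains the linearization. Explicit solutions are then given for a moving singularity, and for cooling with energy-dependent coefficients. The last two sections before the conclusion treat the entropy.

\section{Nonlinear diffusion equation and linearization}
The NBDE for the occupation number $n(\epsilon,t)$ is the continuity equation \cite{sw21,gw22}
\begin{equation}
\frac{\partial n}{\partial t}=-\frac{\partial J}{\partial\epsilon}\,,\qquad J=v\,n\,(1+n)-D\,\frac{\partial n}{\partial\epsilon}\,.
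\label{nbde}
\end{equation}
The version in Ref.\,\cite{gw20} follows by replacing the drift $v$ with $v-\partial D/\partial\epsilon$. The current $J$ vanishes for a Bose-Einstein distribution with temperature $T$ precisely when $v=-D/T$. I assume this relation with constant $T=T_\text{f}$, and measure energies in units of $T_\text{f}$ ($k_\text{B}=1$). Then $v=-D$, and $D$ stands for the rate $D/T_\text{f}^2$. Primes denote energy derivatives, $C$ denotes constants that may change from line to line, and $\simeq$ means that the ratio of both sides tends to one.

Any smooth $D(\epsilon,t)>0$ that grows at most linearly with energy is admitted, as is any continuously differentiable $\mu(t)\le0$. If neither depends on time, $D$ may also vanish linearly at $\epsilon=\mu$. The equation is posed for $x\equiv\epsilon-\mu(t)>0$, and its boundary conditions are expressed through
\begin{equation}
M(\epsilon,t)=\int_\epsilon^\infty n(y,t)\,\dd y\,.
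\end{equation}
A solution is a function $n\ge0$, smooth for $t>0$, with three properties. The integral $M$ is finite and continuous down to $t=0$. No current is exchanged with infinite energy, so that $\partial_tM=J$. Finally, $M$ diverges at $\epsilon=\mu(t)$, which is the condition $\mathcal Z(\mu,t)=0$ of Ref.\,\cite{gw20}.

\emph{For every initial distribution with finite $M$ there is exactly one solution. It is}
\begin{equation}
n(\epsilon,t)=\frac{\partial}{\partial\epsilon}\ln u(\epsilon,t)\,,
\label{hc}
\end{equation}
\emph{where $u$ is the bounded solution of the linear problem}
\begin{equation}
\partial_tu=Lu\equiv D\,(u''+u')\,,\qquad u(\mu(t),t)=0\,,
\label{lin}
\end{equation}
\emph{with initial value $u_\text{i}=\exp[-M(\epsilon,0)]$.}

To derive this, insert $n=-M'$ into $\partial_tM=J$,
\begin{equation}
\partial_tM=D\,(M''+M'-M'^2)\,.
\label{meq}
\end{equation}
No derivative of $D$ appears. The function $u=e^{-M}$ therefore obeys Eq.\,(\ref{lin}) whatever $D$ is, and $0<u\le1$.

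Next, let $Y_s$ start from $Y_0=\epsilon$ and follow the It\^o equation $\dd Y_s=D\,\dd s+\sqrt{2D}\,\dd W_s$, with $D$ evaluated at $(Y_s,t-s)$. By the growth condition, $Y$ does not reach infinity in finite time. Hence Eq.\,(\ref{lin}) has exactly one bounded solution, the Feynman-Kac average \cite{fri75}
\begin{equation}
u(\epsilon,t)=\bigl\langle u_\text{i}(Y_t)\,\mathbf 1\{Y_s>\mu(t-s)\ \forall s\le t\}\bigr\rangle\,,
\label{fk}
\end{equation}
and bounded sub- and supersolutions can be compared with it. This proves uniqueness.

For existence, note that paths driven by the same noise do not cross, so that $u'\ge0$. Until absorption $e^{-Y_s}$ is a bounded martingale. A path thus reaches a level $\epsilon_0<\epsilon$ with probability at most $e^{\epsilon_0-\epsilon}$, and $u\to1$ for $\epsilon\to\infty$. The strong maximum principle gives $u>0$ and $u'>0$ for $t>0$. Consequently $n=u'/u$ is positive, has $M=-\ln u$, and solves the problem.

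The derivative $p=u'$ obeys $\partial_tp=[D(p'+p)]'$, which is the limit $n\ll1$ of Eq.\,(\ref{nbde}). The Bose gas is thus mapped onto its own classical limit. For constant $D$, the product $e^{\epsilon/2}u$ is the partition function of Ref.\,\cite{gw20} up to a time-dependent factor.

Constant temperature is necessary for a linearization of this kind. Suppose that $F(M,\epsilon,t)$ obeys a linear equation while $T=-D/v$ varies. The terms in $M'^2$ force $F=F_1e^{-M/T}+F_0$. The terms in $M'$ then contain $M\partial_\epsilon T$, and the remaining ones contain $M\partial_tT$. Neither can be absorbed into coefficients that depend on $\epsilon$ and $t$ only.

Evaporative cooling is represented, as in Ref.\,\cite{gw20}, by a thermal distribution with temperature $T_\text{i}=r\,T_\text{f}$ that is cut off at $\epsilon_\text{i}>0$. With $x_\text{i}=\epsilon_\text{i}-\mu(0)$, one has for $x<x_\text{i}$
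\begin{equation}
n_\text{i}=\frac1{e^{x/r}-1}\,,\qquad u_\text{i}=\Bigl(\frac{1-e^{-x/r}}{1-e^{-x_\text{i}/r}}\Bigr)^{r},
\label{ini}
\end{equation}
while $n_\text{i}=0$ and $u_\text{i}=1$ beyond the cut. Unless stated otherwise, this initial condition with $r\ge1$ is used below.

\section{Exact solution with a moving boundary}
For constant $D$ and arbitrary $\mu(t)$, Eq.\,(\ref{lin}) can be solved with the classical method of heat potentials \cite{can84}. Let
\begin{equation}
G(z,t)=\frac1{\sqrt{4\pi Dt}}\exp\Bigl[-\frac{(z+Dt)^2}{4Dt}\Bigr]\,,
\end{equation}
and $u_\text{free}=\int_0^\infty G(\epsilon-\mu(0)-y,t)\,u_\text{i}(y)\,\dd y$. If $u$ is continued by zero below $\mu(t)$, Eq.\,(\ref{lin}) acquires the source $-D\,b(t)\,\delta(\epsilon-\mu(t))$, where $b$ is the slope of $u$ at the boundary. Hence
\begin{equation}
u=u_\text{free}-D\int_0^tG(\epsilon-\mu(s),t-s)\,b(s)\,\dd s\,.
\label{pot}
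\end{equation}
The mean of the two one-sided derivatives at $\mu(t)$ is $b/2$. With $\Delta\mu=\mu(t)-\mu(s)$, this gives
\begin{multline}
b(t)=2u_\text{free}'(\mu(t),t)\\
+\int_0^t\Bigl(D+\frac{\Delta\mu}{t-s}\Bigr)G(\Delta\mu,t-s)\,b(s)\,\dd s\,.
\end{multline}
The kernel is bounded by $c/\sqrt{4\pi D(t-s)}$ with $c=D+\max|\dot\mu|$. The $k$-th term of the iteration is therefore at most $2\sup u_\text{i}'\,(c^2t/4D)^{k/2}/\Gamma(1+k/2)$, and the series converges at all times.

For a linear ramp the method of images gives the closed form
\begin{equation}
u=\int_0^\infty G(\epsilon-\mu(0)-y,t)\bigl(1-e^{-xy/(Dt)}\bigr)u_\text{i}(y)\,\dd y\,.
\end{equation}
The profile that moves rigidly with a rising ramp is $n=\omega/(e^{\omega x}-1)$ with $\omega=1+\dot\mu/|v|$. It is close to a Bose-Einstein distribution only if $\dot\mu\ll|v|$.

One might hope to choose $\mu(t)$ such that the number of thermal atoms
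\begin{equation}
N_\text{th}=\int_0^\infty g\,n\,\dd\epsilon=\int_0^\infty g'M\,\dd\epsilon
\end{equation}
stays constant. Here and below the density of states is $g=g_0\epsilon^a$ with $a>0$, where $a=1/2$ describes a three-dimensional box and $a=2$ a harmonic trap. For $\mu(0)<0$ such a choice is in general impossible.

Indeed, take two functions $\mu(t)$ with the same initial value. By Eq.\,(\ref{fk}), at small $t$ their solutions differ in the region $\epsilon\ge0$ by at most the probability that $Y$ reaches $\mu(0)/2$. This probability is below $\exp[-(\epsilon-\mu(0)/2)^2/(4Dt)]$. The initial slope of $N_\text{th}$ is thus the same as for constant $\mu$,
\begin{equation}
\frac{\dot N_\text{th}(0)}D=g'(\epsilon_\text{i})\,n_\text{i}(\epsilon_\text{i})-\frac{r-1}r\int_0^{\epsilon_\text{i}}g'n_\text{i}(1+n_\text{i})\,\dd\epsilon\,,
\end{equation}
with $n_\text{i}(\epsilon_\text{i})$ taken just below the cut. The right-hand side is analytic in $\epsilon_\text{i}$ and positive for small $\epsilon_\text{i}$, so it vanishes at most for isolated cuts. Adjusting $\mu$ at each time step \cite{rgw20,sw21} is therefore an additional model assumption.

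\section{Analytical solutions for cooling}
Now let $\mu$ be fixed and $D=D(x)$ be arbitrary. The equilibrium $n_\eq=1/(e^x-1)$ corresponds to $u_\eq=1-e^{-x}$. The solution of $L\psi_\lambda=-\lambda\psi_\lambda$ with $\psi_\lambda(0)=0$ and $\psi_\lambda'(0)=1$ is obtained by iterating
\begin{equation}
\psi_\lambda(x)=u_\eq(x)-\lambda\int_0^x\bigl(1-e^{y-x}\bigr)\frac{\psi_\lambda(y)}{D(y)}\,\dd y\,.
\label{psi}
\end{equation}
The iteration converges for all $\lambda$, because $y/D(y)$ is locally bounded. By Gronwall's inequality, $\psi_\lambda/u_\eq$ and its derivative are bounded by $Ce^{C\lambda}$ on bounded intervals.

The operator $L$ is self-adjoint with the weight $\dd m=e^x\dd x/D$. According to Weyl-Titchmarsh theory \cite{tit62,kst12}, there is a measure $\rho$ on $\lambda\ge0$, of at most polynomial growth, such that the expansion in the $\psi_\lambda$ is unitary from $L^2(m)$ onto $L^2(\rho)$. The propagator with respect to $m$ is
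\begin{equation}
k_t(x,y)=\int e^{-\lambda t}\,\psi_\lambda(x)\,\psi_\lambda(y)\,\dd\rho(\lambda)\,.
\end{equation}
Its time integral is the Green's function $e^{-\max(x,y)}u_\eq(\min(x,y))$. Since this is finite, $\dd\rho/\lambda$ is integrable at $\lambda=0$.

The initial condition enters through
\begin{equation}
q(x)=e^xu_\text{i}'(x)=\frac{(e^{x/r}-1)^{r-1}}{(1-e^{-x_\text{i}/r})^r}\,,\quad x\le x_\text{i}\,,
\end{equation}
which is nondecreasing. The function $w=-\partial_tu=uJ$ also solves Eq.\,(\ref{lin}). Its initial value $-Lu_\text{i}$ has a positive delta peak at the cut and a negative part below it, so that
\begin{equation}
w(x,t)=q(x_\text{i})\,k_t(x,x_\text{i})-\int_0^{x_\text{i}}k_t(x,y)\,q'(y)\,\dd y\,.
\label{w}
\end{equation}
The Green's function maps $-Lu_\text{i}$ to $u_\text{i}-u_\eq$. The deviation $h=u-u_\eq$ is therefore $\int_t^\infty w\,\dd s$, or
\begin{align}
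h(x,t)&=\int e^{-\lambda t}K(\lambda)\,\psi_\lambda(x)\,\frac{\dd\rho(\lambda)}\lambda\,,\label{sol}\\
K(\lambda)&=\int_0^{x_\text{i}}q(y)\,\psi_\lambda'(y)\,\dd y\,.\label{K}
\end{align}
Together with Eq.\,(\ref{hc}), this solves the cooling problem for arbitrary $D(\epsilon)$.

In three cases all ingredients are standard functions. For constant $D$ one has $\lambda=D(k^2+1/4)$,
\begin{equation}
\psi_\lambda=e^{-x/2}\,\frac{\sin kx}k\,,\qquad\dd\rho=\frac{2D}\pi\,k^2\,\dd k\,.
\label{const}
\end{equation}
For $D=D_0x$, the coefficient of Ref.\,\cite{cclr16}, the eigenvalues are $\lambda=kD_0$ with $k=1,2,\dots$. They have weights $kD_0$ and Laguerre eigenfunctions $xe^{-x}L^{(1)}_{k-1}(x)/k$.

For $D=D_0e^{-\beta x}$, set $\nu=1/\beta$, $z=2\nu\sqrt{\lambda/D_0}$ and $\xi=ze^{\beta x/2}$. Then $e^{x/2}\psi_\lambda$ obeys Bessel's equation in $\xi$, and
\begin{align}
\psi_\lambda&=\pi\nu\,e^{-x/2}\bigl[J_\nu(z)Y_\nu(\xi)-Y_\nu(z)J_\nu(\xi)\bigr]\,,\\
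\dd\rho&=\frac{\beta\,\dd\lambda}{\pi^2\,[J_\nu(z)^2+Y_\nu(z)^2]}\,.
\label{bessel}
\end{align}
The last line is Weyl's formula $\dd\rho=\pi^{-1}\,\mathrm{Im}(f'/f)|_{x=0}\,\dd\lambda$ for the outgoing solution $f=e^{-x/2}H^{(1)}_\nu(\xi)$.

\section{Time-dependent entropy}
The entropy of the cloud is \cite{gw20}
\begin{equation}
S(t)=\int_0^\infty g\,s(n)\,\dd\epsilon\,,
\end{equation}
with $s(n)=(1+n)\ln(1+n)-n\ln n$. In terms of $\varphi=\dd s/\dd n=\ln(1+1/n)$, the current reads
\begin{equation}
J=D\,n\,(1+n)\,(\varphi'-1)\,.
\label{J}
\end{equation}
Thus $J\ge0$ means that the local temperature $1/\varphi'$ lies between zero and $T_\text{f}$.

\emph{If $J\ge0$ initially and $\mu(t)$ does not decrease, then $S$ and $N_\text{th}$ do not decrease, for any $D(\epsilon,t)$.} The condition is $u_\text{i}''+u_\text{i}'\le0$ in the sense of distributions, and it holds for Eq.\,(\ref{ini}) whenever $T_\text{i}\le T_\text{f}$.

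Suppose first that $D$ is independent of time. Then $u_\text{i}$ is a supersolution, and $u(\epsilon,\tau)\le u_\text{i}(\epsilon)$ for all $\tau>0$. Since $\mu(t+\tau)\ge\mu(t)$, a second comparison gives $u(\epsilon,t+\tau)\le u(\epsilon,t)$. Hence $u''+u'\le0$ at all times. This inequality does not contain $D$. It is therefore preserved if $D$ is piecewise constant in time and, by approximation, in general.

It follows that $M$ increases with time and that $\varphi'\ge1$. In particular $n\le n_\eq$, so all integrals converge. For times $t_1<t_2$, the concavity of $s$ yields
\begin{align}
S(t_2)-S(t_1)&\ge\int_0^\infty g\,\varphi_2\,(n_2-n_1)\,\dd\epsilon\notag\\
&=\int_0^\infty(g\varphi_2)'\,(M_2-M_1)\,\dd\epsilon\ge0\,.
\label{mono}
\end{align}
The claim for $N_\text{th}$ follows from $g'>0$.

For $T_\text{i}>T_\text{f}$ the initial current has both signs. From here on $\mu$ is fixed and $D=D(x)$. Let $\lambda_1$ be the bottom of the spectrum, $\psi_1=\psi_{\lambda_1}$, and
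\begin{equation}
K=K(\lambda_1)\,,\qquad\Theta(t)=\int e^{-\lambda t}\,\frac{\dd\rho(\lambda)}\lambda\,.
\end{equation}
Sturm's oscillation theorem and Eq.\,(\ref{psi}) give $0<\psi_1\le u_\eq$. The sign of the single number $K$ decides how equilibrium is approached.

\emph{If $K>0$, then $S$ and $N_\text{th}$ increase strictly after a finite time. This is always so if $D\to0$ for $\epsilon\to\infty$. If instead $D$ stays between two positive constants at large energies, or tends to infinity, then}
\begin{align}
S_\eq-S(t)&=[A_SK+o(1)]\,\Theta(t)\,,\label{lawS}\\
N_\eq-N_\text{th}(t)&=[A_NK+o(1)]\,\Theta(t)\,,\label{lawN}
\end{align}
\emph{with the finite positive constants}
\begin{equation}
A_S=\int_0^\infty\frac{(gx)'\,\psi_1}{u_\eq}\,\dd\epsilon\,,\quad A_N=\int_0^\infty\frac{g'\,\psi_1}{u_\eq}\,\dd\epsilon\,.
\end{equation}
\emph{In this case there is for each $T_\text{i}>T_\text{f}$ exactly one critical cut $x_*$, with $K>0$ for $x_\text{i}<x_*$ and $K<0$ for $x_\text{i}>x_*$.}

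Two tools are needed. The first is a ratio limit, familiar from the theory of quasistationary distributions \cite{ks12}. Put $\vartheta=-\dot\Theta$. For $t\to\infty$ the probability measures $e^{-\lambda t}\dd\rho/\vartheta$ and $e^{-\lambda t}\dd\rho/(\lambda\Theta)$ concentrate at $\lambda_1$, even when weighted with $e^{C\lambda}$. Therefore
\begin{align}
k_t(x,y)&\simeq\vartheta(t)\,\psi_1(x)\,\psi_1(y)\,,\label{rl1}\\
h/u_\eq&=[K\psi_1/u_\eq+o(1)]\,\Theta(t)\,,\label{rl2}
\end{align}
uniformly for bounded $x$ and $y$. The second relation may be differentiated once in $x$. The other tool is the Karlin-McGregor inequality for one-dimensional diffusions \cite{km59}: for $x_1\le x_2$ and $y_1\le y_2$,
\begin{equation}
k_t(x_2,y_1)\,k_t(x_1,y_2)\le k_t(x_1,y_1)\,k_t(x_2,y_2)\,.
\label{km}
\end{equation}

By Eqs.\,(\ref{w}) and (\ref{km}), the ratio $w(x,t)/k_t(x,x_\text{i})$ is nondecreasing in $x$. By Eq.\,(\ref{rl1}), it tends to $K/\psi_1(x_\text{i})$ uniformly for $x\le1$. If $K>0$, the current is thus positive at all energies after a finite time, and Eq.\,(\ref{mono}) holds strictly from then on. If $D\to0$, the Rayleigh quotient $\int e^xf'^2\dd x/\int f^2\dd m$ of a bump function tends to zero as the bump is moved to infinity. Then $\lambda_1=0$, $\psi_1=u_\eq$ and $K=1$. This proves the first two assertions.

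For the remaining coefficients, $\lambda_1>0$ follows from Hardy's inequality
\begin{equation}
\int_0^\infty e^xf'^2\,\dd x\ge\frac14\int_0^\infty\Bigl(1+\frac1{x^2}\Bigr)e^xf^2\,\dd x\,,
\end{equation}
valid for $f(0)=0$. If $D\to\infty$, the same inequality shows that the spectrum is discrete. Then $\psi_1\in L^2(m)$, and all moments of $\psi_1$ are finite by the Cauchy-Schwarz inequality. If $D$ is bounded, consider $f=\psi_1+\psi_1'$, which obeys $f'=-\lambda_1\psi_1/D$. As $\psi_1=\int_0^xe^{y-x}f\,\dd y$ is positive, the decreasing function $f$ is positive, and $\psi_1\ge u_\eq f$. Hence $f$ and $\psi_1$ decay exponentially. In both cases $A_S$ and $A_N$ are finite.

The next step is a bound on $h$ at all energies. For $x\ge1$ and $y\le x_\text{i}\le z$, Eq.\,(\ref{km}) gives
\begin{equation}
k_t(x,y)\,k_t(1,z)\le k_t(1,y)\,k_t(x,z)\,.
\end{equation}
Multiply by $\psi_1(z)\,\dd m(z)$ and integrate over $z>x_\text{i}$. Since $e^{-\lambda_1t}\psi_1$ is a bounded solution of Eq.\,(\ref{lin}), the integral of $k_t(x,z)\psi_1(z)$ over all $z$ equals $e^{-\lambda_1t}\psi_1(x)$. For $x=1$, Eq.\,(\ref{rl1}) shows that $x_\text{i}<z<x_\text{i}+1$ contributes at least a fixed fraction of what $z<x_\text{i}$ does. It follows that $k_t(x,y)\le C\vartheta\,\psi_1(x)$ for large $t$. For $x\le1$ this is already contained in Eq.\,(\ref{rl1}). Integrating Eq.\,(\ref{w}) over time, one finds
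\begin{equation}
|h(x,t)|\le C\,\psi_1(x)\,\Theta(t)\,.
\label{dom}
\end{equation}

Because $\varphi=x$ in equilibrium and $M_\eq-M=\ln(1+h/u_\eq)$, the deficits can be written exactly as
\begin{align}
N_\eq-N_\text{th}&=\int_0^\infty g'\ln\Bigl(1+\frac h{u_\eq}\Bigr)\dd\epsilon\,,\label{dN}\\
S_\eq-S&=\int_0^\infty(gx)'\ln\Bigl(1+\frac h{u_\eq}\Bigr)\dd\epsilon+R\,.\label{dS}
\end{align}
Here $R=\int_0^\infty gB\,\dd\epsilon$ with $B=s(n_\eq)-s(n)+x(n-n_\eq)\ge0$. Equations (\ref{rl2}), (\ref{dom}) and dominated convergence yield Eqs.\,(\ref{lawS}) and (\ref{lawN}), provided that $R=o(\Theta)$.

To verify this, use $\ln y\le y-1$, which gives $B\le(n-n_\eq)^2/n_\eq$. For $x\le1$, Eq.\,(\ref{rl2}) implies $n-n_\eq=O(\Theta)$. For $x>1$ one has $|n-n_\eq|\le C(|h'|+e^{-x}|h|)$, and Parseval's identity gives
\begin{equation}
\int_0^\infty e^xh'^2\,\dd x=\int e^{-2\lambda t}K(\lambda)^2\,\frac{\dd\rho}\lambda\le Ce^{-\lambda_1t}\,\Theta(t)\,.
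\end{equation}
The region $x<t^2$ thus contributes at most $Ct^{2a}e^{-\lambda_1t}\Theta$ to $R$. Beyond it, use $B\le s(n_\eq)+xn$ and the bound $1-u\le e^{x_\text{i}-x}$, which follows by comparison with a stationary solution. This contribution is $O(e^{-t^2/2})$, whereas $\Theta$ decays no faster than exponentially. Hence $R=o(\Theta)$.

It remains to locate the critical cut. The function $e^x\psi_1'$ decreases strictly and $\psi_1$ is integrable. Therefore $\psi_1$ has a single maximum $x_\text{m}$ and tends to zero. Up to a positive factor, $K$ equals
\begin{equation}
\int_0^{x_\text{i}}\bigl[\tilde q-\tilde q(x_\text{m})\bigr]\psi_1'\,\dd x+\tilde q(x_\text{m})\,\psi_1(x_\text{i})\,,
\end{equation}
where $\tilde q=(e^{x/r}-1)^{r-1}$. This expression increases from zero for $x_\text{i}<x_\text{m}$ and decreases strictly afterwards. For $r>1$ the integrand is negative and the last term tends to zero. There is thus exactly one zero $x_*$, and $x_*>x_\text{m}$.

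For constant coefficients, $\psi_1=xe^{-x/2}$ and $x_\text{m}=2$. Equation (\ref{const}) then gives, for $K\ne0$ and in physical units,
\begin{equation}
S_\eq-S(t)\simeq\frac{2A_SK}{\sqrt\pi}\Bigl(\frac D{v^2t}\Bigr)^{3/2}\exp\Bigl(-\frac{v^2t}{4D}\Bigr)\,.
\end{equation}
The rubidium example of Ref.\,\cite{gw20} has $x_\text{i}=0.96$, so that $K>0$ and the entropy arrives from below. Its time constant is $4D/v^2=32$\,ms, nine times the value used there in the relaxation ansatz.

For $T_\text{i}=2T_\text{f}$ one finds $K\propto1-x_\text{i}/4-e^{-x_\text{i}/2}$, and the critical cut is $\epsilon_\text{i}-\mu\approx3.19\,T_\text{f}$. For higher cuts $S(t)$ exceeds $S_\eq$ at all large times, and it cannot be an increasing function.

\section{Power-law relaxation}
Now let diffusion be exponentially suppressed in the ultraviolet,
\begin{equation}
D\simeq D_0\,x^\kappa e^{-\beta x}\quad(x\to\infty)\,,
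\end{equation}
with $\beta>0$ and any real $\kappa$. Put $\nu=1/\beta$ and $c_\nu=\nu^{2\nu}/\Gamma(1+\nu)$. \emph{For all $T_\text{i}\ge T_\text{f}$ and all cuts,}
\begin{align}
S_\eq-S(t)&\simeq c_\nu\,g_0\,\frac{(\nu\ln D_0t)^{a+1-\kappa\nu}}{(D_0t)^\nu}\,,\label{powS}\\
N_\eq-N_\text{th}(t)&\simeq c_\nu\,g_0\,\frac{(\nu\ln D_0t)^{a-\kappa\nu}}{(D_0t)^\nu}\,.\label{powN}
\end{align}
Power-law tails of linear diffusions are known from the spectral theory of strings \cite{kas12}. The entropy requires control of the entire energy range, which is obtained here by comparison.

The thermal tail is filled up to a front $X(t)$, defined as the large root of $D_0tX^\kappa e^{-\beta X}=1$. The quantity $\alpha=e^{-X}$ satisfies $t\dot\alpha/\alpha\to-\nu$. I will show that $h$ has a plateau of height $c_\nu\alpha$ below the front. Define
\begin{equation}
\eta(x)=(1+\nu)\int_1^x\bigl(1-e^{y-x}\bigr)\frac{\dd y}{D(y)}\ge0\,.
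\end{equation}
Then $L\eta=1+\nu$, and $D\eta\to\nu^2$, $D\eta'\to\nu$, $D\eta''\to1$ for $x\to\infty$. On bounded intervals both $\eta$ and $D\eta'^2$ are bounded. At $x=X+\ell$ with fixed $\ell$, the variable $\zeta=\eta/t$ tends to $\nu^2e^{\beta\ell}$.

Consider first the region above the front. The function $V=e^x(1-u)$ obeys $\partial_tV=D(V''-V')$, lies between $0$ and $e^{x_\text{i}}$, and vanishes initially for $x>x_\text{i}$. For large $x$,
\begin{equation}
D\bigl[(1/\eta)''-(1/\eta)'\bigr]\simeq(1+\nu)/\eta^2\,.
\end{equation}
If $t_1$ is large, $(2+\nu)e^{x_\text{i}}(t+t_1)/\eta$ is therefore a supersolution in the region $\eta>(2+\nu)(t+t_1)$, and it dominates $V$ on the boundary of that region. Since $h=e^{-x}(1-V)$, one obtains for large $t$
\begin{equation}
h(X+\ell,t)=\alpha\,e^{-\ell}\bigl[1-O(e^{-\beta\ell})\bigr]\,.
\label{outer}
\end{equation}

Below the front, use Kummer's function $\Phi_\sigma(\zeta)={}_1F_1(\sigma;1+\nu;-\zeta)$ with $0<\sigma<1+\nu$. It is positive, decreases from $\Phi_\sigma(0)=1$, and solves $\zeta\Phi_{\zeta\zeta}+(1+\nu+\zeta)\Phi_\zeta+\sigma\Phi=0$. For any amplitude $A(t)$ this gives
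\begin{multline}
(\partial_t-L)\bigl[A\,\Phi_\sigma(\eta/t)\bigr]\\
=\frac At\Bigl[\Bigl(\sigma+\frac{t\dot A}A\Bigr)\Phi_\sigma+\frac{\eta-D\eta'^2}t\,\partial_\zeta^2\Phi_\sigma\Bigr]\,.
\label{res}
\end{multline}
The last term in the bracket tends to zero uniformly for $x\le X+\ell$, where $\Phi_\sigma$ is bounded away from zero. For $\sigma=\nu$ one has
\begin{equation}
c_\nu\,\Phi_\nu(\nu^2e^{\beta\ell})=\frac{e^{-\ell}}{\Gamma(\nu)}\int_0^{\nu^2e^{\beta\ell}}y^{\nu-1}e^{-y}\,\dd y\,,
\end{equation}
which matches Eq.\,(\ref{outer}) for large $\ell$.

Given $\delta>0$, choose first $\ell$ large, and then exponents $\sigma_-<\nu<\sigma_0<\sigma_+$ close to $\nu$. At $x=X+\ell$ and for large $t$, the function $h$ then lies between
\begin{align}
h_+&=(1+\delta)\,c_\nu\alpha\,\Phi_{\sigma_+}+Ct^{-\sigma_0}\Phi_{\sigma_+}\,,\\
h_-&=(1-\delta)\,c_\nu\alpha\,\bigl[\Phi_{\sigma_-}-e^{(1-x)/2}\bigr]-Ct^{-\sigma_0}\Phi_{\sigma_+}\,.
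\end{align}
By Eq.\,(\ref{res}), $h_+$ is a supersolution for $0<x<X+\ell$ and $t$ beyond some $t_0$.

Likewise, $h_-$ is a subsolution for $1<x<X+\ell$. Its additional term $-\alpha e^{(1-x)/2}$ has the residual $(\alpha/t)\,e^{(1-x)/2}\,[\nu+o(1)-tD/4]$. This is negative except near the front, where it is $o(\alpha/t)$.

At the left ends, $h(0,t)=0\le h_+$ and $h_-(1,t)\le0\le h(1,t)$. The last inequality holds because $K=1$, so that $w>0$ at large times. A large $C$ orders the three functions at $t=t_0$. Hence $h_-\le h\le h_+$ for all later times in the respective regions.

The terms with $C$ are $o(\alpha)$. Thus $h\le(1+2\delta)c_\nu\alpha$ up to the front, and $h\ge(1-2\delta)c_\nu\alpha$ for $\ell_1\le x\le X-\ell_1$ with a fixed large $\ell_1$. For $x<\ell_1$, Eq.\,(\ref{rl2}) gives $h/u_\eq=O(\alpha)$, and above the front $0\le h\le e^{-x}$. Since $\delta$ is arbitrary, the integrals in Eqs.\,(\ref{dN}) and (\ref{dS}) are asymptotic to $c_\nu\alpha\,g_0X^a$ and $c_\nu\alpha\,g_0X^{a+1}$.

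Finally, $J>0$ implies $n\le n_\eq$, and then
\begin{equation}
B\le\int_n^{n_\eq}\ln\frac{n_\eq}y\,\dd y\le n_\eq-n\,.
\end{equation}
So $R\le N_\eq-N_\text{th}$, which is smaller than the entropy deficit by a factor $1/X$. With $X\simeq\nu\ln D_0t$ and $\alpha=(D_0tX^\kappa)^{-\nu}$, Eqs.\,(\ref{powS}) and (\ref{powN}) follow. As a check for $D=D_0e^{-\beta x}$, inserting the small-$z$ form of Eq.\,(\ref{bessel}) into Eq.\,(\ref{sol}) gives the same plateau $c_\nu(D_0t)^{-\nu}$.

For a box trap and $D=D_0xe^{-x}$, for example, the entropy deficit is $g_0\sqrt{\ln D_0t}/(D_0t)$. No exponential equilibration time exists for such coefficients.

These results also constrain the condensate, which the model defines at $\mu=0$ through $N_\text{c}=N-N_\text{th}$ \cite{sw21}. Whenever $K>0$, it exceeds its equilibrium value at large times and decreases towards it. Coefficients that vanish in the ultraviolet therefore always produce an overshoot for the initial condition (\ref{ini}). By Eqs.\,(\ref{lawS}) and (\ref{lawN}), a cut above $x_*$ moves the late-time excess from the condensate to the entropy.

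\section{Conclusion}
At fixed final temperature, the nonlinear boson diffusion equation is equivalent to a linear problem for general $D(\epsilon,t)$ and $\mu(t)$. Explicit representations have been given for any $\mu(t)$ with constant coefficients, and for any $D(\epsilon)$ with constant chemical potential.

The entropy rises monotonically if the initial gas is nowhere hotter than the final state and the chemical potential does not fall. For a hotter gas, the ultraviolet behaviour of $D$ governs the final approach. If $D$ remains bounded and positive or diverges, one integral over the initial distribution fixes the sign and the size of the deviation. If $D$ decays exponentially, the deviation follows a power law with a universal amplitude.

Some questions are not settled here. For $T_\text{i}>T_\text{f}$ and $K>0$, monotonicity has been proved only after a finite time. The large-time laws assume constant $\mu$ and time-independent coefficients. Exact number conservation before the onset of condensation requires a change of the equation itself, since a moving singularity cannot provide it. Measurements of the late-time condensate fraction at different cuts could test the predicted change of sign and distinguish the two relaxation laws.

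\begin{thebibliography}{99}
\bibitem{gli21} Glidden J. A. P., Eigen C., Dogra L. H., Hilker T. A., Smith R. P. and Hadzibabic Z., \emph{Nat. Phys.}, \textbf{17} (2021) 457.
\bibitem{lrw96} Luiten O. J., Reynolds M. W. and Walraven J. T. M., \emph{Phys. Rev. A}, \textbf{53} (1996) 381.
\bibitem{gw18} Wolschin G., \emph{Physica A}, \textbf{499} (2018) 1.
\bibitem{gw18a} Wolschin G., \emph{EPL}, \textbf{123} (2018) 20009.
\bibitem{gw20} Wolschin G., \emph{EPL}, \textbf{129} (2020) 40006.
\bibitem{rgw20} Rasch N. and Wolschin G., \emph{Phys. Open}, \textbf{2} (2020) 100013.
\bibitem{sw21} Simon A. and Wolschin G., \emph{Physica A}, \textbf{573} (2021) 125930.
\bibitem{kw22} Kabelac A. and Wolschin G., \emph{Eur. Phys. J. D}, \textbf{76} (2022) 178.
\bibitem{dy25} \emph{Time-dependent condensation of bosonic dysprosium}, \emph{EPL}, \textbf{152} (2025) 65001.
\bibitem{lw24} Larsson M. and Wolschin G., \emph{Phys. Rev. A}, \textbf{110} (2024) 023305.
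\bibitem{cclr16} Ca\~nizo J. A., Carrillo J. A., Lauren\c{c}ot P. and Rosado J., \emph{Nonlinear Anal.}, \textbf{137} (2016) 291; arXiv:1506.00256.
\bibitem{ho50} Hopf E., \emph{Commun. Pure Appl. Math.}, \textbf{3} (1950) 201.
\bibitem{co51} Cole J. D., \emph{Q. Appl. Math.}, \textbf{9} (1951) 225.
\bibitem{gw22} Wolschin G., \emph{Nonlinear diffusion of fermions and bosons}, arXiv:2211.05498 (2022).
\bibitem{fri75} Friedman A., \emph{Stochastic Differential Equations and Applications}, Vols.\,1 and 2 (Academic Press, New York) 1975, 1976.
\bibitem{can84} Cannon J. R., \emph{The One-Dimensional Heat Equation} (Addison-Wesley, Reading) 1984.
\bibitem{tit62} Titchmarsh E. C., \emph{Eigenfunction Expansions Associated with Second-Order Differential Equations}, Part I (Clarendon Press, Oxford) 1962.
\bibitem{kst12} Kostenko A., Sakhnovich A. and Teschl G., \emph{Int. Math. Res. Not.}, \textbf{2012} (2012) 1699.
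\bibitem{ks12} Kolb M. and Steinsaltz D., \emph{Ann. Probab.}, \textbf{40} (2012) 162.
\bibitem{km59} Karlin S. and McGregor J., \emph{Pac. J. Math.}, \textbf{9} (1959) 1141.
\bibitem{kas12} Kasahara Y., \emph{Publ. Res. Inst. Math. Sci.}, \textbf{48} (2012) 565.
\end{thebibliography}

\end{document}
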